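\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\conv}{\mathrm{conv}}

\title{\textsc{Convex Polytopes in Triangulations\\ in Three and Higher Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, in every fixed dimension $d\geq 3$, the order of magnitude of the
largest number of convex polytopes that can be assembled from the simplices of a
triangulation of $n$ points in $\RR^d$. For $d=3$ it is $\Theta(\beta^n)$, where
$\beta=1.6296\ldots$ is an explicit constant, and stacked triangulations are optimal
up to a factor $1+o(1)$. For $d\geq 4$ it is $\Theta(2^{n-m})$, where
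$m=\Theta(n^{1/\lfloor d/2\rfloor})$ is an explicit integer, and it equals
$(1+o(1))\,2^{n-m}$ for almost all $n$. The growth rate in the plane,
$1.5028\ldots$, is due to van~Kreveld, L\"offler, and Pach and to Dumitrescu and T\'oth.
\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{Convex polytopes.}
Erd\H{o}s and Szekeres~\cite{ES35} proved that among $n$ points in general position
in the plane one can always find the vertices of a convex polygon with $\Omega(\log n)$
sides. This order of magnitude is tight in the plane, whereas in $\RR^3$ one can
always find $\omega(\log n)$ points in convex position~\cite{PZ22}.
The largest possible \emph{number} of convex polytopes spanned by $n$ points is
roughly $2^n$ in every dimension, as the vertex set of a convex polytope shows.
The counting question becomes nontrivial when the polytopes have to be built from
the simplices of a given triangulation.

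In the plane this question was raised by van~Kreveld, L\"offler, and Pach~\cite{KLP12},
who obtained the bounds $\Omega(1.5028^n)$ and $O(1.62^n)$.
Dumitrescu and T\'oth~\cite{DT17} lowered the upper bound to $O(1.5029^n)$.
They project the triangulation radially from an interior point and thereby reduce the
problem to points in convex position, where it amounts to counting subtrees of a binary
tree. Here we answer the question in all higher dimensions, for which we know of no
earlier bound other than the trivial $2^n$.

The dimension $d\geq 3$ is fixed throughout, and implied constants may depend on it.
Point sets are in \emph{general position}: no hyperplane contains $d+1$ of the points.
A \emph{triangulation} $T$ of a set $S\subset\RR^d$ is a geometric simplicial complex
with vertex set $S$ whose union is $\conv(S)$. We call its $d$-simplices \emph{cells}
and its $(d-1)$-simplices \emph{walls}. A \emph{convex polytope in $T$} is a convex set
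that is the union of one or more cells. Let $C_d(n)$ be the largest number of convex
polytopes in a triangulation of $n$ points in $\RR^d$.

\paragraph{Our results.}
Let $R_d(N)$ be the largest number of subtrees containing the root in a rooted tree
with $N$ nodes and maximum degree at most $d+1$. Its growth rate is
\begin{equation}\label{eq:beta}
\beta_d=\lim_{k\to\infty} x_k^{(d-1)/d^k},
\qquad\text{where } x_0=1 \text{ and } x_{k+1}=x_k^d+1 .
\end{equation}
A triangulation is \emph{stacked} if it arises from a simplex by repeatedly gluing
a new cell, with a new vertex, onto a facet. The number of facets of the cyclic
$d$-polytope with $k\geq d+1$ vertices is
\begin{equation}\label{eq:F}
F_d(k)=\binom{k-\lceil d/2\rceil}{\lfloor d/2\rfloor}
+\binom{k-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}.
\end{equation}
This function is increasing; for example, $F_3(k)=2k-4$ and $F_4(k)=k(k-3)/2$.
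In Section~\ref{sec:three} we develop the tools and treat $d=3$.
In Section~\ref{sec:high} we treat $d\geq 4$, and also triangulations with a prescribed
number of cells. The outcome is as follows.

\begin{theorem}\label{thm:three}
We have $C_3(n)=\Theta(\beta_3^n)$, where $\beta_3=1.6296\ldots$. More precisely,
$C_3(n)=(1+o(1))\,R_3(n-3)$, and some stacked triangulation of $n$ points
contains at least $R_3(n-3)$ convex polytopes.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $d\geq 4$. For large $n$, let $m\geq d+1$ be the least integer with $m+F_d(m)\geq n$,
and let $r=n-(m-1)-F_d(m-1)\geq 1$. Then $m=\Theta(n^{1/\lfloor d/2\rfloor})$ and
$$ 2^{n-m}\leq C_d(n)\leq \left(1+2^{-r}+o(1)\right)2^{n-m}. $$
\end{theorem}

\begin{theorem}\label{thm:cells}
For every $d\geq 3$, the largest number of convex polytopes in a triangulation in $\RR^d$
with $N$ cells is $(1+o(1))\,R_d(N)=\Theta(\beta_d^N)$.
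\end{theorem}

In Theorem~\ref{thm:high}, $r$ tends to infinity along a set of integers $n$ of
density one, and for these $n$ the two bounds are asymptotically equal. For instance,
$C_4\bigl(\binom m2\bigr)=(1+o(1))\,2^{m(m-3)/2}$.

\paragraph{Related work.}
We borrow the plan of Dumitrescu and T\'oth~\cite{DT17}: fix a cell, record a polytope
by the set of \emph{all} points that it contains, project radially from the cell, and
compare with a tree. The device of fixing an interior point already appears
in~\cite{KLP12}. The planar reduction itself does not extend to $\RR^3$. There, projected
edges can cross on the sphere, and even points in convex position can have triangulations
with $\Theta(n^2)$ cells, whose dual graphs are far from being trees.
Instead of projecting the whole triangulation, we project one star-shaped sphere
for each down-set of a suitable partial order, and we recover a tree from the
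resulting inequalities by Hall's theorem.

The counting of subtrees is well understood. Constants such as~\eqref{eq:beta} go back to
Aho and Sloane~\cite{AS73}. De~Mier and Noy~\cite{MN12} identified
$\beta_2=1.502837\ldots$ as the growth rate of the maximum number of cycles in an
outerplanar graph. The trees of bounded degree with the most subtrees were found by
Sz\'ekely and Wang~\cite{SW07} and by Kirk and Wang~\cite{KW08}. We claim no novelty for the
growth rate of $R_d(N)$, and include a short proof for completeness.
Other geometrically defined subgraphs of planar triangulations, such as star-shaped
polygons and monotone paths, are counted in~\cite{DLST16,DMT16}. The original motivation
for~\cite{KLP12} was the search for a largest convex polygon in a mesh~\cite{AKLS11}.

\section{Convex polytopes and subtrees} \label{sec:three}

\paragraph{Section outline.}
We first show that it suffices to count the polytopes that contain one particular cell
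(Subsection~\ref{subsec:cell}). These polytopes are down-sets of a partial order, in which
every down-set has few one-point extensions (Theorem~\ref{thm:addable},
Subsection~\ref{subsec:order}). For $d=3$, this yields an injective map into the convex
polytopes of a stacked triangulation (Subsection~\ref{subsec:stacked}). We then count
subtrees, first in complete trees (Subsection~\ref{subsec:complete}) and then in arbitrary
ones (Subsection~\ref{subsec:trees}), and deduce Theorem~\ref{thm:three}.

\subsection{Reduction to a fixed cell} \label{subsec:cell}

Let $T$ be a triangulation of $S\subset\RR^d$. For a convex polytope $K$ in $T$, put
$V(K)=K\cap S$. Since $K=\conv(V(K))$, the set $V(K)$ determines $K$. We repeatedly use
the fact that if $K$ contains an interior point of a cell, then it contains the whole cell.

\begin{lemma}\label{lem:center}
Let $Z\subset\conv(S)$ be a set of $z\geq 1$ points in general position. There exist a cell
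$\sigma$ and $O(z^d)$ subsets of $Z$, each of size at most $\frac{d}{d+1}z+d$, such that
for every convex polytope $K$ in $T$ with $\sigma\not\subseteq K$, the set $K\cap Z$ is
contained in one of these subsets.
\end{lemma}

\begin{proof}
By the centerpoint theorem~\cite[Sec.~1.4]{Mat02}, there is a point $c$ such that every
closed halfspace containing $c$ contains at least $z/(d+1)$ points of $Z$.
In particular $c\in\conv(Z)$, so some cell $\sigma$ contains $c$.
If $\sigma\not\subseteq K$, then $K$ misses the interior of $\sigma$, and so $c$ is not an
interior point of $K$. Hence $K$ lies in a closed halfspace with $c$ on its boundary.
This halfspace has at most $\frac{d}{d+1}z$ points of $Z$ in its interior and at most $d$
on its boundary. Finally, halfspaces cut out only $O(z^d)$ distinct subsets of $Z$.
\end{proof}

\subsection{Reduction to a partial order} \label{subsec:order}

Fix a cell $\sigma$, a point $o$ in its interior, and a set $X$ with
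$V(\sigma)\subseteq X\subseteq S$. Let $\F=\F(\sigma,X)$ be the family of convex polytopes
$K$ in $T$ with $\sigma\subseteq K$ and $V(K)\subseteq X$. Let $V$ be the union of the sets
$V(K)$ over all $K\in\F$. If $X=S$, then $\conv(S)\in\F$ and $V=S$.

The family $\F$ is closed under intersection. Indeed, for $K,K'\in\F$, the compact convex set
$K\cap K'$ has nonempty interior, so its points that are interior to cells are dense in it.
Each of these cells lies in both $K$ and $K'$, and therefore $K\cap K'$ is a union of cells.
Consequently, for every $v\in V$ there is a smallest member $K_v$ of $\F$ that contains $v$.

Label the points of $V$ as $v_1,v_2,\ldots$ in nonincreasing order of the number of members
of $\F$ that contain them. Since $\sigma\in\F$, the first $d+1$ points are the vertices
of $\sigma$. We say that $u$ is a \emph{predecessor} of $v$, and write $u\prec v$, if
$u\in K_v$ and $u$ has a smaller label than $v$. This is a strict partial order, because
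$u\in K_v$ implies $K_u\subseteq K_v$. Moreover, for $u,v\in V$,
\begin{equation}\label{eq:tie}
u\in K_v \text{ and } u\not\prec v \quad\Longrightarrow\quad K_u=K_v .
\end{equation}
Indeed, in this case every member containing $v$ contains $u$, while by the labeling
$u$ lies in no more members than $v$ does. So $u$ and $v$ lie in exactly the same members.

A \emph{down-set} is a set $D$ with $V(\sigma)\subseteq D\subseteq V$ that contains all
predecessors of its points. For every $K\in\F$, the set $V(K)$ is a down-set.
A point $w\in V\setminus D$ is \emph{addable} to $D$ if all predecessors of $w$ lie in $D$.
The upper bounds in Theorems~\ref{thm:three} and~\ref{thm:high} rest on the next statement.

\begin{theorem}\label{thm:addable}
At most $F_d(|D|)$ points are addable to a down-set $D$.
\end{theorem}

We derive it from a lemma on unions of members of $\F$. Its proof uses Stanley's
upper bound theorem~\cite{Sta75}: a simplicial complex with $k$ vertices that is
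homeomorphic to the $(d-1)$-sphere has at most $F_d(k)$ simplices of dimension $d-1$.
For $d=3$ this follows from Euler's formula.

\begin{lemma}\label{lem:sphere}
Let $U$ be the union of a nonempty subfamily of $\F$. Then the boundary $\partial U$
contains at most $F_d(|U\cap S|)$ walls.
\end{lemma}

\begin{proof}
For $K\in\F$ and a unit vector $\xi$, let $\rho_K(\xi)=\max\{t: o+t\xi\in K\}$.
Since $K$ is convex and $o$ is in its interior, $\rho_K$ is positive and continuous.
So is the maximum $\rho$ of the functions $\rho_K$ over the subfamily. We have
$U=\{o+t\xi: |\xi|=1,\ 0\leq t\leq\rho(\xi)\}$, and hence
$\partial U=\{o+\rho(\xi)\xi:|\xi|=1\}$. Thus radial projection from $o$ is a
homeomorphism from $\partial U$ to the $(d-1)$-sphere.

Let $\tau$ be a simplex of $T$ and let $p$ be in its relative interior. Then $p\in U$ if and
only if some cell containing $\tau$ lies in $U$. Further, $p$ is interior to $U$ if and only
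if all cells containing $\tau$ lie in $U$ and $\tau$ is not contained in the boundary of
$\conv(S)$. Both conditions depend only on $\tau$, so the closed set $\partial U$ is a
subcomplex of $T$. Its vertices belong to $U\cap S$, and the upper bound theorem applies.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:addable}.}
Let $U$ be the union of all $K\in\F$ with $V(K)\subseteq D$. Then $\sigma\subseteq U$ and
$U\cap S\subseteq D$. By Lemma~\ref{lem:sphere}, it suffices to assign distinct walls in
$\partial U$ to the addable points.

Let $w$ be addable. Since $w\in K_w\setminus U$ and $U$ is closed, $K_w\setminus U$ contains
an open ball. Choose a generic point $p$ in this ball, so that $p$ is interior to a cell and
the segment $op$ misses all $(d-2)$-simplices of $T$. The segment starts in a cell contained
in $U$, passes from cell to cell through walls, and ends in a cell not contained in $U$.
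It therefore crosses a wall $\tau_w\subseteq\partial U$ that separates a cell in $U$ from a
cell $\sigma_w\not\subseteq U$. The segment lies in $K_w$ and meets the interior of
$\sigma_w$, so $\sigma_w\subseteq K_w$.

Suppose that $\tau_w=\tau_{w'}$ for two distinct addable points $w$ and $w'$.
Then $\sigma_w=\sigma_{w'}$, so the member $K=K_w\cap K_{w'}$ of $\F$ is not contained
in $U$. By the definition of $U$, there is a point $u\in V(K)\setminus D$.
Since $w$ and $w'$ are addable, $u$ is a predecessor of neither. Now~\eqref{eq:tie} gives
$K_w=K_u=K_{w'}$. But then whichever of $w,w'$ has the smaller label is a predecessor of the
other, and so it lies in $D$. This is a contradiction.
\qed

\subsection{Reduction to stacked triangulations} \label{subsec:stacked}

For $d=3$ the bound in Theorem~\ref{thm:addable} is linear, and this allows us to
replace the partial order by a tree.

\begin{lemma}\label{lem:hall}
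If $d=3$, then $|\F|\leq R_3(|V|-3)$.
\end{lemma}

\begin{proof}
We build a tree whose nodes are the points of $W=V\setminus V(\sigma)$ together with a root,
which represents $\sigma$. Give four \emph{slots} to the root and three slots to each point
of $W$. A point $w\in W$ may occupy a slot of the root, or a slot of any of its predecessors
in $W$.

We verify Hall's condition. Let $Y\subseteq W$ be nonempty, and let $D$ be the set of all
predecessors of points of $Y$. Then $D$ is a down-set, and exactly $4+3(|D|-4)$ slots are
available to $Y$. Every point of $Y\setminus D$ is addable to $D$, so by
Theorem~\ref{thm:addable},
$$ |Y|=|Y\cap D|+|Y\setminus D|\leq (|D|-4)+(2|D|-4)=4+3(|D|-4). $$
By Hall's marriage theorem, the points of $W$ can occupy distinct slots. Let the parent of
$w$ be the owner of its slot. The parent is the root or has a smaller label than $w$, so we
obtain a rooted tree with $|V|-3$ nodes and maximum degree at most $4$.

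For $K\in\F$, the set $V(K)$ is a down-set, so $V(K)\cap W$ together with the root spans a
subtree. This subtree determines $V(K)$, and hence $K$.
\end{proof}

Conversely, every tree can be realized geometrically, by the usual stacking operation.

\begin{lemma}\label{lem:stack}
Let $T$ be a triangulation of a set $S\subset\RR^d$ in convex position, and let $\tau$ be a
facet of $\conv(S)$. There is a point $v$ such that $S\cup\{v\}$ is in general and convex
position, the cell $\sigma'=\conv(\tau\cup\{v\})$ extends $T$ to a triangulation of
$S\cup\{v\}$, and $K\cup\sigma'$ is convex for every convex polytope $K$ in $T$ that
contains $\tau$.
\end{lemma}

\begin{proof}
By general position, $\tau$ is a facet of every such $K$. So the centroid of $\tau$ lies
strictly on the inner side of the hyperplanes of all other facets of $K$. There are finitely
many polytopes $K$, so the same holds for a generic point $v$ that is close to the centroid
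and on the outer side of $\tau$. Then $\tau$ is the only facet of $K$ visible from $v$, and
$\conv(K\cup\{v\})=K\cup\sigma'$. This applies to $K=\conv(S)$ in particular. Each point of
$S$ lies on a facet of $\conv(S)$ other than $\tau$, and therefore remains a vertex of the
convex hull.
\end{proof}

\begin{corollary}\label{cor:stack}
For every $N\geq 1$, some stacked triangulation in $\RR^d$ with $N$ cells and $N+d$ vertices
contains at least $R_d(N)$ convex polytopes.
\end{corollary}

\begin{proof}
Take a tree attaining $R_d(N)$ and represent its root by a simplex, which has $d+1$ free
facets. Process the other nodes, parents before children. For each of them, use
Lemma~\ref{lem:stack} to glue a cell onto a free facet of the cell of its parent; the new
cell has $d$ free facets. By induction on the number of steps, the cells of every subtree
containing the root form a convex polytope.
\end{proof}

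\subsection{The complete $d$-ary tree} \label{subsec:complete}

Let $P_d(u)$ be the largest number of subtrees that are empty or contain the root, over all
rooted trees with $u$ nodes in which every node has at most $d$ children. Then $P_d(0)=1$,
and splitting a tree at its root gives
\begin{equation}\label{eq:rec}
P_d(u)=1+\max_{u_1+\dots+u_d=u-1}\ \prod_{i=1}^{d}P_d(u_i),
\qquad
R_d(N)=\max_{u_1+\dots+u_{d+1}=N-1}\ \prod_{i=1}^{d+1}P_d(u_i),
\end{equation}
where the $u_i$ are nonnegative integers. Table~\ref{table} lists the first values for $d=3$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||c||c|c|c|c|c|c|c|c|c|c|c|c|c|c||} \hline
$u$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13\\ \hline
$P_3(u)$ & 1 & 2 & 3 & 5 & 9 & 13 & 21 & 37 & 55 & 91 & 163 & 244 & 406 & 730\\ \hline
\end{tabular}
\end{center}
\caption{Initial values of $P_3(u)$. The complete ternary trees have $u=0,1,4,13$.}
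\label{table}
\end{table}

The complete $d$-ary tree with $k\geq 0$ levels has $(d^k-1)/(d-1)$ nodes and exactly $x_k$
such subtrees, with $x_k$ as in~\eqref{eq:beta}. Note that $x_k\geq 2^k$.
For $y\geq 0$, put $\varphi(y)=\ln(1+\e^{dy})$, and write $\varphi^k$ for the $k$th iterate
of $\varphi$. Then $\ln x_k=\varphi^k(0)$. The function $g$ below is the familiar escape rate
of the polynomial $x^d+1$, in a logarithmic variable.

\begin{lemma}\label{lem:g}
The limit $g(y)=\lim_{k\to\infty}d^{-k}\varphi^k(y)$ exists for every $y\geq 0$.
The function $g$ is convex, and
$$ g(\varphi(y))=d\,g(y), \qquad y< g(y)\leq y+\frac{\e^{-dy}}{d-1}. $$
\end{lemma}

\begin{proof}
Since $\varphi(y)=dy+\ln(1+\e^{-dy})$, we have
$$ d^{-k}\varphi^k(y)=y+\sum_{i=0}^{k-1}d^{-i-1}\ln\left(1+\e^{-d\varphi^i(y)}\right). $$
As $\varphi^i(y)\geq y$, the $i$th term is positive and at most $d^{-i-1}\e^{-dy}$.
This proves convergence and the two inequalities. The identity follows from the definition
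of $g$. Finally, $\varphi$ is convex and increasing, so its iterates are convex, and so is $g$.
\end{proof}

It follows that $\ln\beta_d=(d-1)\,g(0)>0$ and $g(\ln x_k)=d^kg(0)$. Therefore
\begin{equation}\label{eq:xk}
d^kg(0)-\frac{x_k^{-d}}{d-1}\leq \ln x_k\leq d^kg(0).
\end{equation}

\subsection{Subtrees of an arbitrary tree} \label{subsec:trees}

The convexity of $g$ carries the estimate~\eqref{eq:xk} over to all trees.

\begin{theorem}\label{thm:trees}
For every $u\geq 0$, we have
$\e^{-2}\,\beta_d^{\,u+1/(d-1)}\leq P_d(u)\leq \beta_d^{\,u+1/(d-1)}$.
\end{theorem}

\begin{proof}
Since $y<g(y)$, the upper bound follows from the inequality
$$ g(\ln P_d(u))\leq \bigl((d-1)u+1\bigr)\,g(0), $$
which we prove by induction. For $u=0$ it is an equality. For $u\geq 1$, let $u_1,\ldots,u_d$
attain the maximum in~\eqref{eq:rec}, let $y_i=\ln P_d(u_i)$, and let $\bar y$ be the average
of the $y_i$. Then $\ln P_d(u)=\varphi(\bar y)$, and Lemma~\ref{lem:g} gives
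$$ g(\ln P_d(u))=d\,g(\bar y)\leq\sum_{i=1}^d g(y_i)
\leq\bigl((d-1)(u-1)+d\bigr)\,g(0)=\bigl((d-1)u+1\bigr)\,g(0). $$

For the lower bound, use the base-$d$ expansion to write $(d-1)u+1=d^{k_1}+\dots+d^{k_t}$,
where each exponent occurs at most $d-1$ times. Then $t\equiv 1\pmod{d-1}$. Take a rooted path
with $(t-1)/(d-1)$ nodes. If each node may have $d$ children, the path has $t$ vacant positions
(for $t=1$, the position of the root). Place there complete $d$-ary trees with
$k_1,\ldots,k_t$ levels. The resulting tree has $u$ nodes, so by~\eqref{eq:xk},
$$ \ln P_d(u)\geq\sum_{i=1}^t\ln x_{k_i}
\geq\bigl((d-1)u+1\bigr)\,g(0)-\sum_{k\geq 0}x_k^{-d}
\geq\bigl((d-1)u+1\bigr)\,g(0)-2. $$
Exponentiating completes the proof.
\end{proof}

By~\eqref{eq:rec}, we have $R_d(N)\geq P_d(N-1)$, and we obtain the following.

\begin{corollary}\label{cor:R}
$R_d(N)=\Theta(\beta_d^N)$ and $R_d(N)\leq\beta_d^{\,N+2/(d-1)}$.
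\end{corollary}

\paragraph{Proof of Theorem~\ref{thm:three}.}
Corollary~\ref{cor:stack} with $N=n-3$ provides the stacked triangulation.
For the upper bound, let $T$ be a triangulation of a set $S$ of $n$ points in $\RR^3$, and
apply Lemma~\ref{lem:center} with $Z=S$. By Lemma~\ref{lem:hall}, at most $R_3(n-3)$ convex
polytopes contain the resulting cell $\sigma$. Every other convex polytope belongs to a family
$\F(\sigma',X)$, where $\sigma'$ is one of at most $n^4$ cells and $X$ is one of $O(n^3)$ sets
of size at most $3n/4+3$. By Lemma~\ref{lem:hall} and Corollary~\ref{cor:R}, each such family
has $O(\beta_3^{3n/4})$ members. Hence
$$ R_3(n-3)\leq C_3(n)\leq R_3(n-3)+O\bigl(n^7\beta_3^{3n/4}\bigr), $$
and the theorem follows from Corollary~\ref{cor:R}. The value of $\beta_3$ is computed in
Fact~\ref{fact:beta} of Appendix~\ref{sec:numeric}.
\qed

\paragraph{Remark.}
The proof gives $C_3(n)\leq(1+o(1))\,\beta_3^{n-2}$. For $n=2\cdot 3^k+2$ this is
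asymptotically exact, since $R_3(n-3)\geq x_k^4=(1-o(1))\,\beta_3^{n-2}$ by~\eqref{eq:xk}.

\section{Higher dimensions} \label{sec:high}

For $d\geq 4$ the function $F_d$ is superlinear, so a polytope with $o(n)$ vertices can have
a separate facet for each remaining point. We show that this is essentially the best use of
$n$ points. In this section logarithms are binary, $H$ denotes Shannon entropy, and
$h(q)=-q\log q-(1-q)\log(1-q)$. By the concavity of the logarithm,
\begin{equation}\label{eq:h}
h(q)-tq=q\log\frac{2^{-t}}{q}+(1-q)\log\frac{1}{1-q}\leq\log(1+2^{-t})
\end{equation}
for all real $t$ and $0<q<1$.

\paragraph{Proof of Theorem~\ref{thm:high}.}
Write $F=F_d$. By~\eqref{eq:F}, we have $F(k)=\Theta(k^{\lfloor d/2\rfloor})$, and so
$m=\Theta(n^{1/\lfloor d/2\rfloor})$.

\medskip
\emph{Lower bound.} Triangulate a cyclic polytope with $m$ vertices, without extra vertices.
Use Lemma~\ref{lem:stack} to glue a cell onto each of $n-m\leq F(m)$ of its facets, one at a
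time. The cyclic polytope together with any subset of the new cells is convex. Hence
$C_d(n)\geq 2^{n-m}$.

\medskip
\emph{Upper bound.} Let $T$ be a triangulation of a set $S$ of $n$ points, and apply
Lemma~\ref{lem:center} with $Z=S$. The number of convex polytopes that do not contain $\sigma$
is $O(n^d\,2^{dn/(d+1)})=o(2^{n-m})$. It remains to bound the size of $\F=\F(\sigma,S)$.

Label the points $v_1,\ldots,v_n$ as in Subsection~\ref{subsec:order}. Choose $K\in\F$
uniformly at random, let $I_i$ be the indicator of the event $v_i\in K$, and put
$q_i=\Pr[I_i=0]$. By the choice of the labels,
$$ 0=q_1=\dots=q_{d+1}<q_{d+2}\leq\dots\leq q_n<1. $$
For $i>m$, let $\lambda(i)$ be the largest label of a predecessor of $v_i$; thus
$d+1\leq\lambda(i)<i$. If $I_{\lambda(i)}=0$, then $I_i=0$. Hence
$H(I_i\mid I_{\lambda(i)})\leq 1-q_{\lambda(i)}$. The indicators determine $K$, so the
chain rule gives
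\begin{equation}\label{eq:entropy}
\log|\F|=H(I_1,\ldots,I_n)\leq\sum_{k=d+2}^{m}h(q_k)+(n-m)-\sum_{i>m}q_{\lambda(i)}.
\end{equation}

We bound the last sum from below. For $d+2\leq k\leq m$, let $s_k$ be the number of indices
$i>m$ with $\lambda(i)\geq k$. The set $\{v_1,\ldots,v_{k-1}\}$ is a down-set. The point $v_k$
is addable to it, and so is every $v_i$ with $i>m$ and $\lambda(i)<k$.
Theorem~\ref{thm:addable} yields $1+(n-m-s_k)\leq F(k-1)$, that is,
$$ s_k\geq r+F(m-1)-F(k-1). $$
Since $d\geq 4$, for every $j\geq d+2$ formula~\eqref{eq:F} gives
$$ F(j)-F(j-1)\geq\binom{j-1-\lceil d/2\rceil}{\lfloor d/2\rfloor-1}
\geq j-1-\lceil d/2\rceil\geq j-d. $$
Put $a=(m-d)/2$. Summing over $k\leq j\leq m-1$, we obtain $s_k\geq r+a(m-k)$.
The differences $q_k-q_{k-1}$ are nonnegative and $q_{d+1}=0$, so
\begin{align*}
\sum_{i>m}q_{\lambda(i)}
&=\sum_{i>m}\ \sum_{k=d+2}^{\lambda(i)}(q_k-q_{k-1})
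\geq\sum_{k=d+2}^{m}(q_k-q_{k-1})\,s_k\\
&\geq\sum_{k=d+2}^{m}(q_k-q_{k-1})\bigl(r+a(m-k)\bigr)
=r\,q_m+a\sum_{k=d+2}^{m-1}q_k .
\end{align*}
Substituting into~\eqref{eq:entropy} and using~\eqref{eq:h}, we get
\begin{align*}
\log|\F|&\leq n-m+\bigl(h(q_m)-r\,q_m\bigr)+\sum_{k=d+2}^{m-1}\bigl(h(q_k)-a\,q_k\bigr)\\
&\leq n-m+\log(1+2^{-r})+m\log\bigl(1+2^{-(m-d)/2}\bigr).
\end{align*}
The last term tends to $0$ as $n\to\infty$. Therefore
$|\F|\leq(1+2^{-r}+o(1))\,2^{n-m}$.
\qed

\paragraph{Remark.}
The term $2^{-r}$ cannot be dropped, and the upper bound is asymptotically exact also when
$r\leq d$. Indeed, glue a cell onto every facet of a cyclic polytope with $m-1$ vertices, and
then glue $r$ further cells onto one of these cells. This triangulation has $n$ vertices and
at least $2^{F(m-1)-1}(2^r+1)=(1+2^{-r})\,2^{n-m}$ convex polytopes.

\paragraph{Proof of Theorem~\ref{thm:cells}.}
The lower bound is Corollary~\ref{cor:stack}. For the upper bound, let $\mathcal G$ be any
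nonempty family of convex polytopes in $T$ that contain a common cell $\sigma$, and let
$\mathcal A$ be the set of cells that occur in its members. We claim that
$|\mathcal G|\leq R_d(|\mathcal A|)$.

Define a directed graph on $\mathcal A$, with an arc from $\alpha$ to $\alpha'$ if the two
cells share a wall and every member of $\mathcal G$ containing $\alpha'$ also contains
$\alpha$. For $\alpha\in\mathcal A$, a generic segment from the interior of $\sigma$ to the
interior of $\alpha$ passes through cells $\sigma=\alpha_0,\ldots,\alpha_t=\alpha$, where
consecutive cells share a wall. By convexity, a member of $\mathcal G$ that contains $\alpha_i$
also contains $\alpha_{i-1}$. So these cells form a directed path in $\mathcal A$. Thus every
cell of $\mathcal A$ is reachable from $\sigma$, and the graph has a spanning tree directed
away from $\sigma$. This tree has maximum degree at most $d+1$, and the cells of each member
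of $\mathcal G$ span a subtree containing the root. The claim follows.

Now let $T$ have $N$ cells. Choose one point in the interior of each cell, in general position,
and apply Lemma~\ref{lem:center} to these points. By the claim, at most $R_d(N)$ convex
polytopes contain the resulting cell. Each of the others uses only cells from one of $O(N^d)$
sets of size at most $\frac{d}{d+1}N+d$. Group them by this set and by one cell that they
contain. By the claim and Corollary~\ref{cor:R}, their number is
$O\bigl(N^{d+1}\beta_d^{\,dN/(d+1)}\bigr)=o(R_d(N))$.
\qed

\appendix

\section{The numerical value of $\beta_3$} \label{sec:numeric}

\begin{fact}\label{fact:beta}
We have $1.62966<\beta_3<1.62967$.
\end{fact}

\begin{proof}
For $d=3$, we have $x_1=2$, $x_2=9$, $x_3=730$, and $\ln\beta_3=2g(0)$.
Inequality~\eqref{eq:xk} with $k=3$ gives
$$ 0\leq\ln\beta_3-\frac{2}{27}\ln 730\leq\frac{730^{-3}}{27}<10^{-9}. $$
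Here $\frac{2}{27}\ln 730=0.4883736\ldots$ and $730^{2/27}=1.629663\ldots$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS73} A.~V.~Aho and N.~J.~A.~Sloane,
Some doubly exponential sequences,
\emph{Fibonacci Quarterly} \textbf{11} (1973), 429--437.

\bibitem{AKLS11} B.~Aronov, M.~van~Kreveld, M.~L\"offler, and R.~I.~Silveira,
Peeling meshed potatoes,
\emph{Algorithmica} \textbf{60(2)} (2011), 349--367.

\bibitem{DLST16} A.~Dumitrescu, M.~L\"offler, A.~Schulz, and Cs.~D.~T\'oth,
Counting carambolas,
\emph{Graphs and Combinatorics} \textbf{32(3)} (2016), 923--942.

\bibitem{DMT16} A.~Dumitrescu, R.~Mandal, and Cs.~D.~T\'oth,
Monotone paths in geometric triangulations,
arXiv:1608.04812, 2016.

\bibitem{DT17} A.~Dumitrescu and Cs.~D.~T\'oth,
Convex polygons in geometric triangulations,
\emph{Combinatorics, Probability and Computing} \textbf{26} (2017);
arXiv:1411.1303.

\bibitem{ES35} P.~Erd\H{o}s and G.~Szekeres,
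A combinatorial problem in geometry,
\emph{Compositio Mathematica} \textbf{2} (1935), 463--470.

\bibitem{KW08} R.~Kirk and H.~Wang,
Largest number of subtrees of trees with a given maximum degree,
\emph{SIAM Journal on Discrete Mathematics} \textbf{22(3)} (2008), 985--995.

\bibitem{KLP12} M.~van~Kreveld, M.~L\"offler, and J.~Pach,
How many potatoes are in a mesh?,
in \emph{Proc. 23rd International Symposium on Algorithms and Computation} (ISAAC),
LNCS~7676, Springer, 2012, pp.~166--176.

\bibitem{Mat02} J.~Matou\v{s}ek,
\emph{Lectures on Discrete Geometry},
Springer, New York, 2002.

\bibitem{MN12} A.~de~Mier and M.~Noy,
On the maximum number of cycles in outerplanar and series-parallel graphs,
\emph{Graphs and Combinatorics} \textbf{28} (2012), 265--275.

\bibitem{PZ22} C.~Pohoata and D.~Zakharov,
Convex polytopes from fewer points,
arXiv:2208.04878, 2022.

\bibitem{Sta75} R.~P.~Stanley,
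The upper bound conjecture and Cohen--Macaulay rings,
\emph{Studies in Applied Mathematics} \textbf{54} (1975), 135--142.

\bibitem{SW07} L.~A.~Sz\'ekely and H.~Wang,
Binary trees with the largest number of subtrees,
\emph{Discrete Applied Mathematics} \textbf{155} (2007), 374--385.

\end{thebibliography}

\end{document}
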